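\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[margin=25mm]{geometry}

\DeclareMathOperator{\KS}{\mathrm{C}\mskip 0.4mu}
\newcommand{\cnd}{\mskip 1mu | \mskip 1mu}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Inequalities for space-bounded Kolmogorov complexity:\\ a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shannon entropy and Kolmogorov complexity obey the same linear inequalities (Hammer et al.~\cite{hrsv}). Bauwens, G\'acs, Romashchenko and Shen~\cite{bgrs} showed that all these inequalities survive a space bound: for strings of length at most $n$, it is enough to give the smaller side $O(n^2)$ additional space. Their proof combines a space-bounded Kolmogorov--Levin formula, a typization argument with conditional complexities, and a translation to entropies and back.

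We give a short proof that needs only unconditional complexity and the counting of tuples in a list. It shows that \emph{if a tuple violates an inequality at some space bound, then $O(n)$ additional space shortens the description of this tuple or of one of its parts}. Hence, for each tuple, the inequality holds at all space bounds with $O(n^2/\log n)$ exceptions. The general theorems of~\cite{bgrs} follow at once.
\end{abstract}

\section{Space-bounded Kolmogorov complexity}\label{sec:def}

Kolmogorov~\cite{kolmogorov1965} measured the information in a binary string $z$ by the length $\KS(z)$ of a shortest program that prints it. If we admit only programs that work in space $s$, we get the space-bounded complexity $\KS^s(z)$. The linear inequalities that hold for $\KS$ with logarithmic precision are exactly those that hold for entropies~\cite{hrsv}, and one may ask which of them remain true for $\KS^s$.

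Longpr\'e~\cite{longpre} treated the Kolmogorov--Levin formula for the complexity of a pair. The general case was settled by Bauwens, G\'acs, Romashchenko and Shen~\cite[Theorems 4 and~5]{bgrs}, and we know of no other proof. They first sharpen Longpr\'e's result and translate the given inequality into one for entropies. Next they find a space bound at which all conditional complexities between the parts of a given tuple are stable, and estimate the number of tuples whose conditional complexities are no larger. Finally, they use the formula for pairs to compute the entropies of the uniform distribution on these tuples.

We replace this chain by one inequality with linear overhead (Proposition~\ref{prop:linear}), obtained by counting how often the parts of a tuple have occurred earlier in a list. Two ideas are kept from~\cite{bgrs}: the way to enumerate simple objects in small space, and the observation that complexities cannot keep falling as the space grows. Everything we use is proved below.

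The computational model is that of~\cite{bgrs}. A machine has a finite control, one-way read-only input tapes with end markers, a one-way write-only output tape, and two binary stacks. The space of a computation is the maximal total height of the stacks. By $\KS_M^s(z)$ we denote the minimal length of an input on which $M$ prints $z$ and halts within space~$s$.\footnote{A second input tape holds the condition. It is empty everywhere except in Remark~\ref{rem:cond}.}

Placed top to top, the two stacks form a tape whose cells can be inserted and deleted at the head. As in~\cite[Lemma~1]{bgrs}, our machines keep on this tape a word $\alpha w\beta$. Here $\alpha$ and $\beta$ are the stacks of a simulated machine, stored bit for bit with their tops next to $w$. The \emph{work zone} $w$ is written in a fixed block code with spare blocks for end markers and separators. The head leaves $w$ only to handle the top of $\alpha$ or $\beta$. So a machine can keep variables of current total length $\ell$, together with the simulated stacks, in space $|\alpha|+|\beta|+O(\ell)$.

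In particular, the usual universal machine $V$, with the table of the simulated machine in its work zone, is \emph{optimal}: for every $M$ there is a constant $c$ such that $\KS_V^{s+c}(z)\le\KS_M^s(z)+c$ for all $s$ and $z$. We fix any optimal $V$ and write $\KS^s$ for $\KS^s_V$. Copying the input needs no space, so for some constant $c_0$ we have $\KS^s(z)\le|z|+c_0$ whenever $s\ge c_0$.

Throughout, $k$ is fixed, $n\ge2$, and a \emph{tuple} is a sequence $y=(y_1,\ldots,y_k)$ of strings of length at most~$n$. The letter $I$ ranges over the nonempty subsets of $\{1,\ldots,k\}$. The \emph{projection} $y_I$ consists of the strings $y_i$ with $i\in I$. Tuples and their projections are encoded by strings of length $O(n)$ in the usual way (doubled bits and separators). Logarithms are binary.

\section{Listing tuples in small space}\label{sec:list}

Suppose that $n$ and non-negative integers $m_I=O(n)$ are given, one for each $I$. The sets of tuples
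\[
A_u=\{y : \KS^u(y_I)\le m_I \text{ for all } I\}
\]
grow with $u$. Let us write down the elements of $A_0$, then those of $A_1\setminus A_0$, and so on, each group in lexicographic order. We call the result \emph{the list}. It has no repetitions, and every $A_s$ is an initial segment of it.

\begin{lemma}\label{lem:list}
There is a subroutine that, given $n$, the numbers $m_I$ and a position in the list, returns the tuple at this position. If this tuple belongs to $A_s$, the subroutine uses space $s+O(n)$.
\end{lemma}

Note that the subroutine is not told $s$, which may be too large to include in a description. The backward search in the proof is due to Sipser~\cite{sipser}. The ordering by space and the counter $g$ come from~\cite{bgrs}.

\begin{proof}
For $u=0,1,2,\ldots$ we run through all tuples and count those in $A_u\setminus A_{u-1}$ (where $A_{-1}=\varnothing$), until the required position is reached. Membership in $A_u$ is decided by trying all programs of length at most $m_I$ for each $I$. Apart from $u$, all the variables take $O(n)$ bits. So it suffices to perform the following test in space $u+O(n)$, without losing the value of $u$: given strings $p,z$ of length $O(n)$, does $V$ on input $p$ print $z$ and halt within space $u$?

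We may assume that before halting $V$ empties its stacks, reads its input to the end and enters a unique final state. A configuration consists of a state, stacks $\alpha,\beta$ with $|\alpha|+|\beta|\le u$, and positions in $p$ and $z$. We allow only the steps that respect the space bound and whose output agrees with $z$. The configurations that lead to the final one (in which all of $z$ has been printed) form a finite rooted tree, where the parent of a configuration is its successor. The test asks whether this tree contains the initial configuration.

A step changes only the state, the tops of the stacks and the two positions, in one of $O(1)$ ways. Trying these changes in a fixed order, we can move in place to the parent, the first child or the next sibling of a vertex, or find that there is none. These moves suffice to traverse the tree depth first and come back to the root, storing only the current vertex and the direction of the last move.

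To enforce the space bound we store, instead of $u$, the number $g=u-|\alpha|-|\beta|$ in binary. At the root it equals $u$ again. The space in use at any moment is
\[
(u-g)+O(\log(g+2))+O(n)\le u+O(n).\qedhere
\]
\end{proof}

\section{Linear inequalities: counting version}\label{sec:count}

From now on we fix real coefficients $\lambda_I,\mu_I\ge0$ and assume that
\begin{equation}\label{eq:hyp}
\sum_I\lambda_I\KS(y_I)\le\sum_I\mu_I\KS(y_I)+O(\log n)
\end{equation}
for all $n$ and all tuples $y$. Every linear inequality can be written in this form; terms with zero coefficients are understood to be absent. The constants in the $O$-notation may depend on $k$, on $V$ and on this inequality, but not on $n$, the tuples or the space bounds.

We use the assumption only once, to get a statement about finite sets. For a nonempty set $B$ of tuples, let $P_I(B)$ be the number of different $I$-projections of its elements, and let $F_I(B)$ be the largest number of its elements that share one $I$-projection.

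\begin{lemma}\label{lem:count}
For every nonempty set $B$ of tuples,
\[
\sum_I\lambda_I\log\frac{|B|}{F_I(B)}\le\sum_I\mu_I\log P_I(B)+O(\log n).
\]
\end{lemma}

Translations of this kind, and the method of proof, are standard; see Romashchenko, Shen and Vereshchagin~\cite{rsv} and~\cite[Chapter~10]{suv}.

\begin{proof}
The integer parts of $\log|B|$, $\log F_I(B)$ and $\log P_I(B)$ are $O(n)$. Replace $B$ by the first set of tuples, in an exhaustive search, that has the same integer parts. Both sides change by $O(1)$, and now $B$ can be computed from $O(\log n)$ bits.

Take $y\in B$ with $\KS(y)\ge\log|B|-1$. We can specify $y_I$ by its number among the $I$-projections. We can also specify $y$ by a program for $y_I$ and the number of $y$ among the elements of $B$ with this projection. Therefore
\[
\log|B|-\log F_I(B)-O(\log n)\le\KS(y_I)\le\log P_I(B)+O(\log n).
\]
Substitute these bounds into~\eqref{eq:hyp}.
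\end{proof}

\begin{remark}
If the inequality is given for entropies instead of complexities, the lemma is immediate: for $\xi$ uniform in $B$ we have $\log(|B|/F_I(B))\le H(\xi_I)\le\log P_I(B)$. So the results below hold under either assumption, and we do not need to know that the two are equivalent.
\end{remark}

\section{Linear inequalities: one extra term}\label{sec:linear}

Let $\Lambda=\sum_I\lambda_I$. If we add $\Lambda$ times the complexity of the whole tuple to both sides of~\eqref{eq:hyp}, the resulting inequality has a space-bounded version with only linear overhead.

\begin{proposition}\label{prop:linear}
For every tuple $x$ and every $s\ge c_0$,
\begin{equation}\label{eq:linear}
\sum_I\lambda_I\KS^{s'}(x_I)+\Lambda\KS^{s'}(x)\le
\sum_I\mu_I\KS^s(x_I)+\Lambda\KS^s(x)+O(\log n),
\end{equation}
where $s'=s+O(n)$.
\end{proposition}

The idea is simple. If $x_I$ occurs often in the list, then it has a short description, since few values can occur often. If the projections of $x$ occur rarely, then $x$ has a short description, since by Lemma~\ref{lem:count} there are few such tuples.\footnote{The first observation is the familiar count of large sections from the proof of the Kolmogorov--Levin formula (see~\cite{suv}). The set $B$ below takes the place of the typical set of~\cite{hrsv,bgrs}, but it is defined without conditional complexities.}

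\begin{proof}
\emph{Step 1: ranks}. Consider the list for $m_I=\KS^s(x_I)$. It contains $x$, because $x\in A_s$. Let $A\subset A_s$ be its initial segment that ends with $x$. Counting programs, we get
\[
P_I(A)<2^{m_I+1},\qquad |A|<2^{\KS^s(x)+1}.
\]
For a tuple $y$ in the list, let the \emph{rank} $r_I(y)$ be the number of tuples, up to and including $y$, whose $I$-projection is $y_I$. Put $d_I=\lfloor\log r_I(x)\rfloor$ and
\[
B=\{y\in A: r_I(y)<2^{d_I+1}\text{ for all } I\},\qquad
D_I=\{y\in A: r_I(y)=2^{d_I}\}.
\]
The tuples in $A$ that share an $I$-projection have ranks $1,2,3,\ldots$ in turn. Hence:
\begin{itemize}
\item $B$ contains $x$, and $F_I(B)<2^{d_I+1}$;
\item $D_I$ contains a tuple with projection $x_I$, since $2^{d_I}\le r_I(x)$;
\item $|D_I|\le|A|/2^{d_I}$, since the elements of $D_I$ have different $I$-projections and each of these occurs at least $2^{d_I}$ times in $A$.
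\end{itemize}

\emph{Step 2: descriptions}. An element of $B$ or $D_I$ is described by $n$, all the numbers $m_I$ and $d_I$, the name of the set, and its ordinal number in that set. Everything except the ordinal number takes $O(\log n)$ bits in a self-delimiting code. The decoder walks along the list, computes the ranks of each tuple by rereading the earlier ones, and counts the tuples that satisfy the condition on ranks. When the count reaches the given number, it prints the current tuple (for $D_I$, its $I$-projection).

The decoder keeps $O(1)$ tuples and counters of $O(n)$ bits, and it calls the subroutine of Lemma~\ref{lem:list} only for tuples in $A$. So it works in space $s+O(n)$, and the optimality of $V$ gives, for $s'=s+O(n)$,
\begin{align}
\KS^{s'}(x)&\le\log|B|+O(\log n),\label{eq:whole}\\
\KS^{s'}(x_I)&\le\log|D_I|+O(\log n)\le\KS^s(x)-d_I+O(\log n).\label{eq:part}
\end{align}

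\emph{Step 3: summation}. Adding \eqref{eq:whole} and \eqref{eq:part} and recalling that $F_I(B)<2^{d_I+1}$, we get
\[
\KS^{s'}(x_I)+\KS^{s'}(x)\le\log\frac{|B|}{F_I(B)}+\KS^s(x)+O(\log n).
\]
Multiply by $\lambda_I$, sum over $I$ and apply Lemma~\ref{lem:count}. Since $\log P_I(B)<\KS^s(x_I)+1$, the result is~\eqref{eq:linear}.
\end{proof}

\section{General result}\label{sec:main}

It remains to cancel the extra term. Recall that the inequality~\eqref{eq:hyp} is assumed to be true for unbounded complexity.

\begin{theorem}[Two space bounds]\label{th:two}
For all $n$ and $s$, and for every tuple $x$ of strings of length at most $n$,
\[
\sum_I\lambda_I\KS^{s'}(x_I)\le\sum_I\mu_I\KS^s(x_I)+O(\log n),
\]
where $s'=s+O(n^2/\log n)$.
\end{theorem}

\begin{theorem}[One space bound]\label{th:one}
For all $n$ and for every tuple $x$ of strings of length at most~$n$, the inequality
\begin{equation}\label{eq:one}
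\sum_I\lambda_I\KS^{t}(x_I)\le\sum_I\mu_I\KS^t(x_I)+O(\log n)
\end{equation}
holds for all integers $t\ge c_0$ with at most $O(n^2/\log n)$ exceptions. In particular, for every $s$ it holds for some $t\in[s,s+O(n^2/\log n)]$.
\end{theorem}

These statements contain Theorems~4 and~5 of~\cite{bgrs}, including the improvement from $n^2$ to $n^2/\log n$ mentioned there in a remark. The first follows from the second: choose $t\in[s,s']$ that satisfies~\eqref{eq:one}, and use that complexities do not increase with the space bound.

\begin{proof}[Proof of Theorem~\ref{th:one}]
For $t\ge c_0$ let
\[
\Phi(t)=\sum_I\lambda_I\KS^t(x_I)+\Lambda\KS^t(x).
\]
This function is non-increasing and takes values between $0$ and $O(n)$. For a suitable integer constant $c$, Proposition~\ref{prop:linear} says that
\[
\sum_I\lambda_I\KS^t(x_I)-\sum_I\mu_I\KS^t(x_I)\le\Phi(t)-\Phi(t+cn)+O(\log n).
\]
So \eqref{eq:one} holds unless $\Phi(t)-\Phi(t+cn)>\log n$. When $t$ runs over one residue class modulo $cn$, these differences are non-negative and their sum is $O(n)$, so only $O(n/\log n)$ of them exceed $\log n$. There are $cn$ classes.
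\end{proof}

The proof is now complete. The next two remarks recover the further refinements noted in~\cite{bgrs}.

\begin{remark}\label{rem:cond}
Conditional complexities may be allowed in the inequality. Indeed, given $x_I$, the tuple $x$ is found in the list from its rank $r_I(x)$, so $\KS^{s'}(x\cnd x_I)\le d_I+O(\log n)$. Add this to~\eqref{eq:part}. Applying the same argument to the tuple $x_{I\cup J}$ and its projection $x_J$, we get
\[
\KS^{t+O(n)}(x_J)+\KS^{t+O(n)}(x_I\cnd x_J)\le\KS^t(x_{I\cup J})+O(\log n).
\]
Running two programs in turn gives the opposite inequality, with the two space bounds exchanged. As in the last proof, each of the three complexities falls by more than $\log n$ between $t$ and $t+O(n)$ for only $O(n^2/\log n)$ values of $t$. For the other values,
\[
\KS^t(x_I\cnd x_J)=\KS^t(x_{I\cup J})-\KS^t(x_J)+O(\log n).
\]
For large $t$ this is the same formula for unbounded complexity. So conditional terms can be eliminated from both the assumption and the conclusion of Theorem~\ref{th:one}.
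\end{remark}

\begin{remark}
With overhead $O(n^2)$, the error term can be reduced to $O(\log m)$, where $m=\KS^s(x)+2$ and $s\ge c_0$. Following~\cite{bgrs}, we replace strings by programs. Each $x_i$ has a program of length at most $m+O(1)$ that runs in space $s+O(n)$. Let $p_i$ be the first such program, in order of space and then lexicographically. The test from Lemma~\ref{lem:list} finds $p_i$ from $x_i$ and $m$ in space $s+O(n)$. Hence for all $t\ge s$
\[
\KS^{t+O(n)}(p_I)\le\KS^t(x_I)+O(\log m),\qquad \KS^{t+O(n)}(x_I)\le\KS^t(p_I)+O(1).
\]
Proposition~\ref{prop:linear} for the tuple $(p_1,\ldots,p_k)$ now gives~\eqref{eq:linear} for $x$ at every bound $t\ge s$, with error $O(\log m)$ and overhead $cn$ for a larger constant $c$. Among the first $O(n)$ terms of the progression $s,s+cn,s+2cn,\ldots$ there is a $t$ with $\Phi(t)-\Phi(t+cn)\le1$. For this $t$ we get~\eqref{eq:one} with error $O(\log m)$, and the version with two bounds follows as before.
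\end{remark}

\section{Discussion}\label{sec:discussion}

\subparagraph*{Exceptional space bounds.} It is asked in~\cite{bgrs} how dense the space bounds that satisfy~\eqref{eq:one} must be. Theorem~\ref{th:one} limits the total number of exceptions; such a count can also be extracted from the stabilization argument of that paper. It does not exclude that the exceptions form one interval of length about $n^2/\log n$.

\subparagraph*{Linear overhead.} By Proposition~\ref{prop:linear}, overhead $O(n)$ is enough in Theorem~\ref{th:two} whenever the single quantity $\KS^s(x)$ falls by only $O(\log n)$ under this increase of space. We do not know whether overhead $O(n)$ is always enough.

\end{document}
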